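\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem*{Th}{Theorem}
\newtheorem*{LemA}{Lemma A}
\newtheorem*{Proposition}{Proposition}
\newtheorem{Lem}{Lemma}

\DeclareMathOperator{\Hol}{Hol}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[HNN-extensions of groups of large odd exponent]
{A short proof of Ivanov's theorem on HNN-extensions of groups of large odd exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal G$ be an HNN-extension of a group $Q$ of odd exponent $n$. For
$n>2^{48}$, S.V. Ivanov found a condition under which $Q$ embeds in
$\mathcal G/\mathcal G^n$. His theorem is given a self-contained proof, valid for
all odd $n\ge 2^{22}$. The proof uses no diagrams, no small cancellation theorem
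and no earlier result on Burnside groups. It is an induction with three
hypotheses on an action on a hyperbolic graph.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a direct proof of the main result of Ivanov's article
\cite{I02}.

Let $Q$ be a group of exponent $n$, which means that $q^n=1$ for all $q\in Q$.
Given isomorphisms $\rho_k:P_{k,1}\to P_{k,2}$, $k=1,\dots,m$, between subgroups of
$Q$, form the HNN-extension
\begin{equation}\label{hnn}
\G=\la\, Q,y_1,\dots,y_m \ \| \ y_kpy_k^{-1}=\rho_k(p),\ p\in P_{k,1},\ k=1,\dots,m\,\ra .
\end{equation}
Write $\G^n$ for the subgroup generated by all $n$th powers. The maps $\rho_k$ can
be realized by conjugations in an overgroup of $Q$ of exponent $n$ exactly when
$Q\cap\G^n=\{1\}$.

For $A\in\G$, let $\F(A)$ be the largest subgroup of $Q$ that $A$ normalizes, and
let $\tau_A$ be the automorphism by which $A$ acts on it. We regard
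$\la\tau_A,\F(A)\ra$ as a subgroup of the holomorph $\Hol\F(A)$. The following is
the theorem of \cite{I02}, with $n\ge 2^{22}$ in place of $n>2^{48}$.

\begin{Th}
Let $Q$ have odd exponent $n\ge2^{22}$ and let $\G$ be given by \eqref{hnn}. Suppose
that each $A\in\G$ not conjugate into $Q$ has the following two properties.
\begin{enumerate}
\item[(H1)] The group $\la\tau_A,\F(A)\ra$ has exponent $n$.
\item[(H2)] If $A^{-k}qA^k\in Q$ for $k=0,1,\dots,\lfloor2^{-16}n\rfloor$, then
$q\in\F(A)$.
\end{enumerate}
Then the natural map $Q\to\G/\G^n$ is injective.
\end{Th}

We start from the Bass--Serre tree of $\G$. We cone off the axes of the elements
of small translation length, factor out the $n$th powers in the stabilizers of
these axes, rescale, and repeat. The only algebraic information carried along is
that an element $u$ which moves a long piece of the axis of $g$ along that axis
generates with $g$ a group in a fixed variety. Since varieties are closed under
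quotients, it is enough to lift the pair $g,u$ to the previous stage. So we never
need to classify the subgroups of the quotients, and (H1), (H2) are used only
once, in the tree. Apart from the Bass--Serre tree \cite{S80}, we assume only the
basic facts on boundaries of hyperbolic spaces listed at the start of Sect.~2.

Recall that the proof in \cite{I02} modifies, lemma by lemma, the 308-page
article \cite{I94}. A case with antinormal associated subgroups had been treated
by Mikhajlovskii \cite{M94}. Ol'shanskii and Sapir \cite[Corollary 3.40]{OS02}
obtained a result of the same kind from the theory of A-maps of \cite{O89}.

The scheme of iterated cone-offs and rescalings is due to Delzant and Gromov
\cite{DG08}. Coulon \cite{C16} extended it to non-proper actions, including
actions on trees; see also \cite{CG19}. These works are the closest to ours, and
they too control overlaps of axes by induction. They rest on a geometric small
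cancellation theorem and choose the exponent after the parameters of the action,
whereas the parameter in (H2) is proportional to $n$.

In place of a small cancellation theorem we prove a Proposition (stated in
Sect.~2, proved in Sect.~3) about a variant of the rotating families of
\cite{DGO17} and the spinning families of \cite{CMM21}. The idea of proving
hyperbolicity of a quotient by bending lifts of quadrilaterals comes from
Dahmani, Hagen and Sisto \cite{DHS21} and from Clay and Mangahas \cite{CM22}.
Hyperbolicity of cone-offs is well known, see \cite{KR14}; we reprove it to get
explicit constants. What we add is the choice of inductive hypothesis, a normal
form obtained by Newman's diamond argument \cite{N42} instead of windmills, and
the lifting of overlaps in part (c) of the Proposition.

\section{Proving the Theorem}

Put $\mu=\lfloor2^{-16}n\rfloor+1$ and $\ell=2^{22}/n$. Then $\ell\le1$ and
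$64<\mu\ell\le65$.

All graphs are connected, but need not be locally finite. All edges of a graph
have the same length, the reciprocal of a positive integer, and $d$ is the path
metric. Groups act by graph automorphisms. We write $[x,y]$ for a geodesic and
$(x\cdot y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$. A graph is $\delta$-{\em hyperbolic}
if
$$
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta
$$
for all points $x,y,z,w$ or, equivalently, if
$(x\cdot z)_w\ge\min\{(x\cdot y)_w,(y\cdot z)_w\}-\delta$.

Put $\|g\|=\lim d(x,g^kx)/k$ and call $g$ {\em loxodromic} if $\|g\|>0$. We use two
standard facts about a hyperbolic graph (see \cite{CDP90}, \cite{C16}). First, a
loxodromic $g$ fixes exactly two boundary points, namely
$g^{\pm}=\lim g^{\pm k}x$. Second, if $p,q$ tend to boundary points, then
$(p\cdot q)_w$ tends to infinity when these points coincide and stays bounded
otherwise.

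To measure overlaps, for an automorphism $u$ and a loxodromic $g$ we set
$$
O(x,y;u)=d(x,y)-\tfrac12d(x,ux)-\tfrac12d(y,uy),\qquad
\Omega(g,u)=\liminf_{p\to g^-,\ q\to g^+}O(p,q;u).
$$
In a tree, if $O(x,y;u)>0$, then $[x,y]$ and $[ux,uy]$ run in the same direction
through a common segment of length $O(x,y;u)$. In any graph, the triangle
inequality gives
\begin{equation}\label{mono}
O(p,q;u)\ge O(x,y;u)-\bigl(d(p,x)+d(x,y)+d(y,q)-d(p,q)\bigr).
\end{equation}

Let $\V$ be the variety of groups in which $x\mapsto x^n$ is a homomorphism into
the center. It contains $\Z$ and all groups of exponent $n$. An action of a group
$G$ on a graph $X$ is called {\em admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $X$ is $1$-hyperbolic.
\item[(A2)] For every $g\in G$, either $g^n=1$ or $\|g\|\ge\ell/256$.
\item[(A3)] If $g,u\in G$, $g$ is loxodromic and $\Omega(g,u)>\mu\|g\|+2$, then
$\la g,u\ra\in\V$.
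\end{enumerate}

Here is the inductive step.

\begin{LemA}
Let $G$ act admissibly on $X$. Then there are a normal subgroup $N$ of $G$ acting
freely on $X$, an admissible action of $G/N$ on a graph $\bar X$, and an
equivariant $\frac1{256}$-Lipschitz map $X\to\bar X$.
\end{LemA}

The induction starts with the next lemma.

\begin{Lem}\label{tree}
The action of $\G$ on its Bass--Serre tree, with unit edges, is admissible.
\end{Lem}

\begin{proof}
Property (A1) is clear. So is (A2), since an element is either conjugate into $Q$
or translates a line by a positive integer.

Let $g$ have axis $\Lambda$ and let $\Omega(g,u)>\mu\|g\|+2$. Then $g$ and
$h=ugu^{-1}$ translate in the same direction along a segment of
$\Lambda\cap u\Lambda$ longer than $\mu\|g\|+2$. This segment contains vertices
$z,gz,\dots,g^\mu z$. After a conjugation, we may assume that the stabilizer of
$z$ is $Q$. The element $q=g^{-1}h$ fixes $z,gz,\dots,g^{\mu-1}z$, so $q\in\F(g)$ by
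(H2). Hence $q$ fixes $g^kz$ for all $k\in\Z$, and so it fixes $\Lambda$ pointwise.
Therefore $h=gq$ has the same oriented axis as $g$. This means that $u$ lies in
the group $E$ of elements preserving $\Lambda$ and its orientation.

We have $E=F\rtimes\la a\ra$, where $F$ is the pointwise stabilizer of $\Lambda$ and
$a$ is a shortest nontrivial translation. A subgroup of $Q$ normalized by $a$
fixes all $a^kz$, so $F=\F(a)$. The map $fa^k\mapsto(f\tau_a^k,k)$ embeds $E$ in
$\la\tau_a,\F(a)\ra\times\Z$, which is in $\V$ by (H1).
\end{proof}

The Theorem follows from these two lemmas. Indeed, they give successive quotients
$\G=G_0\to G_1\to\cdots$ with admissible actions. At each stage $Q$ fixes a point
and the next kernel acts freely, so $Q$ embeds in every $G_i$. The image of
$g\in\G$ in $G_i$ has translation length at most $256^{-i}\|g\|$. By (A2), $g^n=1$
in $G_i$ for large $i$. Thus every element of $\G^n$ becomes trivial in some
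$G_i$, and $Q\cap\G^n=\{1\}$.

\smallskip
We turn to Lemma A and fix an admissible action of $G$ on $X$. Repeated use of
(A1) gives
\begin{equation}\label{chain}
(x_0\cdot x_k)_w\ge\min_i\,(x_{i-1}\cdot x_i)_w-\lceil\log_2k\rceil .
\end{equation}
To a pair $p,q\in X$ we attach the $1$-Lipschitz functions
$t(y)=\frac12(d(p,y)-d(q,y))$ and $s(y)=(p\cdot q)_y$. By (A1) for the points
$p,q,y,z$,
\begin{align}
d(y,z)&\le s(y)+s(z)+|t(y)-t(z)|+2, \label{up}\\
d(y,z)&\ge s(y)+s(z)+|t(y)-t(z)|-2\qquad\text{if }\ |t(y)-t(z)|>1. \label{low}
\end{align}
The {\em projection} of $y$ to $[p,q]$ is the point $y'\in[p,q]$ with $t(y')=t(y)$.
We have $d(p,y)=d(p,y')+s(y)$, so \eqref{up} yields
\begin{equation}\label{proj}
d(y,y')\le(p\cdot q)_y+2,\qquad (p\cdot y)_v\le1\ \text{ for all } v\in[p,y'] .
\end{equation}

Let $g$ be loxodromic and take sequences $p_i\to g^-$, $q_i\to g^+$. Let $t_i,s_i$
be the functions attached to $p_i,q_i$, with constants added to the $t_i$ to keep
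them bounded at some point. Let $t,s$ be their pointwise limits along a
nonprincipal ultrafilter. These still satisfy \eqref{up} and \eqref{low}. We call
$t$ a {\em coordinate} of $g$.

The difference of two coordinates of $g$ has oscillation (supremum minus infimum)
at most $2$. Indeed, if also $p_i'\to g^-$, then $(p_i\cdot p_i')_y\to\infty$. So,
by \eqref{low} for the pair $p_i,p_i'$, the values of
$\frac12(d(p_i,\cdot)-d(p_i',\cdot))$ at two given points eventually differ by at
most $1$. The same holds at $g^+$.

If $e\in G$ fixes $g^-$ and $g^+$, then every $t\circ e^k$ is again a coordinate.
So $t(e^ky)-t(y)$ is additive in $k$ up to an error of $2$. Hence the limit
$\theta(e)=\lim t(e^ky)/k$ exists. It does not depend on $y$ and, being a limit of
averages of $t\circ e-t$, satisfies
\begin{equation}\label{theta}
|t(ey)-t(y)-\theta(e)|\le2\qquad\text{for all } y\in X .
\end{equation}

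Define the {\em axis} $A(g)$ to be the set of vertices $v$ such that
$\limsup\,(p\cdot q)_v\le2$ as $p\to g^-$, $q\to g^+$. It depends only on the set
$\{g^-,g^+\}$.

\begin{Lem}\label{axis}
The set $A(g)$ is not empty, and the following hold for $v,w\in A(g)$.

$(a)$ $d(v,w)\le|t(v)-t(w)|+6$. Consequently, $|\theta(e)|=\|e\|$ if $e$ fixes
$g^-$ and $g^+$.

$(b)$ Every $y\in X$ is within $(v\cdot w)_y+8$ of $A(g)$.

$(c)$ $\Omega(g,u)\ge O(v,w;u)-10$ for every $u\in G$.

$(d)$ If $t'$ is a coordinate of a loxodromic $h$, then
$|t'(v)-t'(w)|\le\|h\|+17+\max\{\Omega(g,h),0\}$.
\end{Lem}

\begin{proof}
Let $y\in X$. By \eqref{proj}, for large $i$ there is a vertex $v_i\in[p_i,q_i]$
with $d(y,v_i)\le(p_i\cdot q_i)_y+2.5$. These distances are bounded. So, for large
$i$ and for $p,q$ close to $g^-,g^+$, both $(p_i\cdot p)_{v_i}$ and
$(q\cdot q_i)_{v_i}$ exceed $2$. As $(p_i\cdot q_i)_{v_i}=0$, inequality
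\eqref{chain} gives $(p\cdot q)_{v_i}\le2$. Thus $v_i\in A(g)$.

Part (a) follows from \eqref{up}. Now let $p\to g^-$, $q\to g^+$ and, for each pair
$p,q$, name $v,w$ in the order of their projections to $[p,q]$. By \eqref{up},
$$
d(p,v)+d(v,w)+d(w,q)-d(p,q)\le2(p\cdot q)_v+2(p\cdot q)_w+2\le10+o(1).
$$
With \eqref{mono}, this proves (c). It also gives
$(p\cdot q)_y\le(v\cdot w)_y+5+o(1)$, and (b) follows from the bound on $d(y,v_i)$.

For (d), let $D=|t'(v)-t'(w)|$. We may assume that $D>3$. Then
$|t'(hv)-t'(hw)|\ge D-2>1$, while $|t'(hy)-t'(y)|\le\|h\|+2$ for all $y$. In
$$
2O(v,w;h)=d(v,w)+d(hv,hw)-d(v,hv)-d(w,hw)
$$
estimate the first two terms by \eqref{low} and the last two by \eqref{up}, using
$t'$ and its companion $s'$. The values of $s'$ cancel and we get
$O(v,w;h)\ge D-\|h\|-7$. It remains to apply (c).
\end{proof}

Call $g$ {\em short} if $0<\|g\|\le\ell$. Let $C$ be the set of unordered pairs
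$c=\{g^-,g^+\}$ with $g$ short. For such a pair, let $E_c$ be its stabilizer in
$G$, and put $A_c=A(g)$ and $N_c=\{e^n : e\in E_c\}$. The next lemma is the only
place where $n$ has to be odd.

\begin{Lem}\label{stab}
Let $c=\{g^-,g^+\}$ with $g$ short.

$(a)$ The group $E_c$ fixes $g^-$ and $g^+$ and belongs to $\V$. The map $\theta$
is a homomorphism on $E_c$, and it takes the subgroup $N_c$ isomorphically onto
$L_c\Z$ for some $L_c\ge2^{14}$.

$(b)$ If $h\notin E_c$ is loxodromic, then every coordinate of $h$ has oscillation
at most $\|h\|+84$ on $A_c$.
\end{Lem}

\begin{proof}
(a) If $e\in E_c$, then $e^2$ fixes $g^\pm$. By (A2), either $e$ is loxodromic, and
then it has the same fixed points as $e^2$, or $e^n=1$, and then $e$ is a power of
$e^2$. So $e$ fixes $g^\pm$.

Let $e,u\in E_c$ with $e$ loxodromic. For any base point $o$,
$$
O(p,q;u)=(p\cdot up)_o+(q\cdot uq)_o-(p\cdot q)_o-(up\cdot uq)_o .
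$$
Hence $\Omega(e,u)=\infty$ and $\la e,u\ra\in\V$. Now take any $a,b\in E_c$. If one of
$a,b,ab$ is loxodromic, then $\la a,b\ra\in\V$. Otherwise $a^n=b^n=(ab)^n=1$. In
both cases $(ab)^n=a^nb^n$ and $a^n$ commutes with $b$. So $E_c\in\V$.

From $(ab)^{kn}=a^{kn}b^{kn}$ and \eqref{theta} we get
$kn|\theta(ab)-\theta(a)-\theta(b)|\le6$ for all $k\ge1$. So $\theta$ is a
homomorphism. By (A2) and Lemma \ref{axis}(a), its kernel has exponent $n$ and its
image is generated by a number at least $\ell/256$. The claim about $N_c$ follows,
because $n\ell/256=2^{14}$.

(b) If $\la g,h\ra\in\V$, then $h$ commutes with $g^n$ and lies in $E_c$. So (A3)
gives $\Omega(g,h)\le\mu\ell+2\le67$, and Lemma \ref{axis}(d) applies.
\end{proof}

We now build the cone-off $Y$. Add to $X$ every $c\in C$ as a new vertex, an
{\em apex}. Join $c$ to each $v\in A_c$ by a path of length $50$, the {\em spoke}
with {\em foot} $v$. The group $G$ acts on $Y$. Quantities measured in $Y$ carry
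the subscript $Y$; those without it refer to $X$. For $x\in X$ put $\hat x=x$. For
any other $x\in Y$, let $\hat x$ be the foot of a spoke containing $x$.

\begin{Lem}\label{near}
Let $P$ be a geodesic of $Y$ from $x$ to $y$, and let $w\in X$ satisfy
$(\hat x\cdot\hat y)_w\le6$. Then $w$ is joined to $P$ by a path of length at most
$80$ which meets no apex outside $P$.
\end{Lem}

\begin{proof}
If $P$ lies in the interior of a spoke, then $\hat x=\hat y$ and the claim is
clear. Otherwise $\hat x,\hat y$ belong to the set
$S=(P\cap X)\cup\bigcup_{c\in P}A_c$. We argue as in the usual proof of the Morse
lemma. Let $z$ be a point of a geodesic $[\hat x,\hat y]$ of $X$ at the largest
distance $r$ from $S$. It suffices to show that $r\le13$, for then $w$ is within
$21$ of $S$ by \eqref{proj}.

Suppose $r>6$. Take $z_-,z_+\in[\hat x,\hat y]$ at distance $6$ from $z$ on either
side, and let $v_\pm\in S$ be nearest to $z_\pm$. Then $d(v_-,v_+)\le2r+12$ and
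$(z_\pm\cdot v_\pm)_z\ge3$. Since $(z_-\cdot z_+)_z=0$, we get
$(v_-\cdot v_+)_z\le2$ from \eqref{chain}.

Each of $v_\pm$ lies on $P$ or is joined by a spoke to an apex on $P$. The part of
$P$ between these two places has length at most $2r+112$, so it contains
$j\le2+(r+6)/50$ apices. Following it, we get a chain from $v_-$ to $v_+$ with at
most $2j+1$ links. Each link $a,b$ either lies in some $A_c\subseteq S$ or bounds a
geodesic of $X$ contained in $S$. In both cases $r\le(a\cdot b)_z+8$, by
Lemma \ref{axis}(b) or by \eqref{proj}. Now \eqref{chain} gives
$$
r\le10+\lceil\log_2(5+(r+6)/25)\rceil ,
$$
which forces $r\le13$.
\end{proof}

We will use the following obvious remark twice.
\begin{enumerate}
\item[$(*)$] Let a path in $Y$ join $v\in X$ to $w\in X$, and let $K\ge1$. If a
$1$-Lipschitz function $\varphi$ on $X$ has oscillation at most $100K$ on $A_c$ for
every apex $c$ of the path, then $|\varphi(v)-\varphi(w)|$ is at most $K$ times the
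length of the path.
\end{enumerate}

\begin{Lem}\label{cone}
$(a)$ The graph $Y$ is $240$-hyperbolic.

$(b)$ If $h^n\ne1$ and $h$ fixes no apex, then $\|h\|_Y\ge\ell$.

$(c)$ If $\|g\|_Y>0$ and $O_Y(y,z;u)>\mu\|g\|_Y+512$ for some $y,z\in A(g)$, then
$\la g,u\ra\in\V$.
\end{Lem}

\begin{proof}
(a) Given $w,x,y,z\in Y$, let $v$ be the projection of $\hat w$ to
$[\hat x,\hat z]$ in $X$. The products $(\hat w\cdot\hat x)_v$,
$(\hat w\cdot\hat z)_v$ and one of $(\hat x\cdot\hat y)_v$, $(\hat y\cdot\hat z)_v$ are
at most $1$. By Lemma \ref{near}, $v$ is within $80$ of the three corresponding
geodesics of $Y$. So, with Gromov products now taken in $Y$,
$$
(x\cdot z)_w\ge d_Y(w,v)-160,\qquad
\min\{(x\cdot y)_w,(y\cdot z)_w\}\le d_Y(w,v)+80 .
$$

(b) The element $h$ is loxodromic on $X$ and is not short. So $K=\|h\|/\ell$ is at
least $\max\{1,\|h\|\}$. By Lemma \ref{stab}(b), remark $(*)$ applies to a
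coordinate of $h$ with this $K$. Hence $\|h\|=|\theta(h)|\le K\|h\|_Y$.

(c) Suppose $\la g,u\ra\notin\V$. By (A3) and Lemma \ref{axis}(c),
$O(y,z;u)\le\mu\|g\|+12$. Let $v,w$ be the projections of $uy,uz$ to $[y,z]$ in
$X$. If $w$ precedes $v$, replace $w$ by $v$. If $d(v,w)>1$, then \eqref{low} for
the pair $y,z$ and the points $uy,uz$ gives $O(y,z;u)\ge d(v,w)-1$. So in any case
$d(v,w)\le\mu\|g\|+13$. By \eqref{proj} and Lemma \ref{near}, $v$ and $w$ are within
$80$ of geodesics $[y,uy]$ and $[z,uz]$ of $Y$, respectively. The triangle
inequality then gives $O_Y(y,z;u)\le d_Y(v,w)+160$. By Lemma \ref{axis}(b), we can
move $v,w$ by at most $8$ each to get $v',w'\in A(g)$ with
$$
d(v',w')\le\mu\|g\|+29,\qquad O_Y(y,z;u)\le d_Y(v',w')+176 .
$$

Let $t$ be a coordinate of $g$, with its sign chosen so that $\theta(g)=\|g\|$. We
may assume that $t(v')\le t(w')$. If three points of $A(g)$ are ordered by $t$,
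then the middle one is within $80$ of any geodesic of $Y$ between the other two,
by Lemmas \ref{axis}(a) and \ref{near}. Put $v_j=g^{\mu j}v'$. As $g$ fixes no apex,
it is not short, and so $t(v_{j+1})-t(v_j)\ge\mu\|g\|-2>0$. Therefore
$$
d_Y(v_0,v_{j+1})\ge d_Y(v_0,v_j)+d_Y(v_0,v_1)-160
$$
for all $j\ge0$, whence $d_Y(v_0,v_1)\le\mu\|g\|_Y+160$.

If $t(w')\le t(v_1)$, then $w'$ is within $80$ of a geodesic $[v_0,v_1]$ of $Y$.
Otherwise $0<t(w')-t(v_1)\le31$ and $d(w',v_1)\le37$. In both cases
$d_Y(v',w')\le\mu\|g\|_Y+240$. So $O_Y(y,z;u)\le\mu\|g\|_Y+416$, a contradiction.
\end{proof}

Next we introduce angles at the apices. For one apex $c=\{g^-,g^+\}$ in each
$G$-orbit, with $g$ short, take a coordinate $t$ of $g$ and put
$$
t_c(y)=\sup_{e\in E_c}\bigl(t(ey)-\theta(e)\bigr).
$$
By \eqref{theta} and Lemma \ref{stab}(a), this function is finite and
$1$-Lipschitz, and $t_c(ey)=t_c(y)+\theta(e)$ for $e\in E_c$. The element $g$ fixes
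no apex $c'\ne c$, and $E_c$ permutes these apices. So, by Lemma \ref{stab}(b),
$t_c$ has oscillation at most $85$ on every $A_{c'}$ with $c'\ne c$. Transport $t_c$
to the other apices of the orbit by chosen elements of $G$. Give the spoke from
$c$ to $f$ the {\em label} $t_c(f)$. Then $G$ preserves differences of labels of
spokes with a common apex.

\begin{Lem}\label{angle}
If a geodesic $[x,y]$ of $Y$ avoids an apex $c$, then any two geodesics $[c,x]$,
$[c,y]$ start along spokes whose labels differ by at most $800$.
\end{Lem}

\begin{proof}
Let $f,f'$ be the feet of these spokes. Let $P_1$ be the part of $[c,x]$ between
$f$ and $x$; if $[c,x]$ stops short of $f$, let $P_1$ be the rest of the spoke.
Define $P_3$ likewise for $f'$ and $y$, and put $P_2=[x,y]$. These three geodesics
avoid $c$.

Let $w$ lie on a geodesic $[f,f']$ of $X$. By \eqref{chain} for
$f,\hat x,\hat y,f'$ and by Lemma \ref{near}, a path of length at most $80$ avoiding
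$c$ joins $w$ to a point $w^*$ of some $P_i$. We then say that $w$ has type $i$. By
Lemma \ref{axis}(b), $d_Y(c,w^*)\le50+8+80=138$.

Apply $(*)$ to $t_c$ with $K=1$. If $w$ has type 1, then $w^*$ is within $88$ of $f$
along $P_1$, and so $|t_c(w)-t_c(f)|\le168$. Similarly, $|t_c(w)-t_c(f')|\le168$
for type 3. At two points of type 2, the values of $t_c$ differ by at most
$80+276+80=436$. Since $t_c$ takes all intermediate values on $[f,f']$, we get
$|t_c(f)-t_c(f')|\le168+436+168<800$.
\end{proof}

The passage to the quotient is provided by the following general statement, in
which bars denote images in $G/N$ and $Y/N$.

\begin{Proposition}
Let a group $G$ act on a $\delta$-hyperbolic graph $Y$, let $C$ be an invariant set
of vertices, and let $M>0$. Suppose that the oriented edges issuing from each
$c\in C$ carry real labels, and that $G$ preserves differences of labels at a
common vertex. Let $N_c\le G$, $c\in C$, be subgroups such that $N_c$ fixes $c$ and
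$gN_cg^{-1}=N_{gc}$, and let $N$ be the subgroup they generate. Assume the
following for all $c\in C$.
\begin{enumerate}
\item[(R1)] Each $r\in N_c$ adds a constant $\theta(r)$ to the labels at $c$, and
$\theta$ is an isomorphism of $N_c$ onto $L_c\Z$, where $L_c>20M$.
\item[(R2)] If some geodesic $[x,y]$, possibly a single point, avoids $c$, then the
labels of the first edges of any two geodesics $[c,x]$, $[c,y]$ differ by at most
$M$.
\end{enumerate}
Then the following are true.

$(a)$ $N$ acts freely on $Y\setminus C$.

$(b)$ The graph $Y/N$ is $\delta$-hyperbolic.

$(c)$ Every $\bar g\in G/N$ has a preimage $g$ with $\|g\|=\|\bar g\|$ and with the
following property. If $g$ is loxodromic, $x\in Y$ and
$\Omega(\bar g,\bar u)>\omega\ge4\|g\|$, then $O(g^{-k}x,g^kx;u)>\omega$ for some $k$
and some preimage $u$ of $\bar u$.
\end{Proposition}

\begin{proof}[Proof of Lemma A]
By Lemmas \ref{stab}(a), \ref{cone}(a) and \ref{angle}, the Proposition applies to
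the cone-off with $\delta=240$ and $M=800$, since $2^{14}>20\cdot800$. Let $\bar X$
be $Y/N$ with all lengths divided by $256$. Then $N$ acts freely on $X$, the
natural map $X\to\bar X$ is $\frac1{256}$-Lipschitz, and $\bar X$ satisfies (A1).

Let $\bar g\in G/N$ and let $g$ be the preimage given by part (c). If $g^n=1$, or if
$g$ lies in some $E_c$, then $\bar g^n=1$. Otherwise $\|g\|_Y\ge\ell$ by
Lemma \ref{cone}(b). This proves (A2).

Finally, let $\bar g,\bar u$ satisfy the hypothesis of (A3) in $\bar X$. In $Y/N$ it
reads $\Omega(\bar g,\bar u)>\omega$, where $\omega=\mu\|g\|_Y+512$. Apply part (c)
with $x\in A(g)$, and then Lemma \ref{cone}(c). We get $\la g,u\ra\in\V$ for a
preimage $u$ of $\bar u$. Hence $\la\bar g,\bar u\ra\in\V$.
\end{proof}

\section{Proof of the Proposition}

In this section, all distances are taken in $Y$ or in $Y/N$, where
$d(\bar x,\bar y)=\min_{\gamma\in N}d(x,\gamma y)$. We put $N_x=\{1\}$ for $x\notin C$.

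For $c\in C$ and $x,y\ne c$, let $\pi_c(y)$ be the infimum of the labels of first
edges of geodesics $[c,y]$, and set
$$
\angle_c(x,y)=\pi_c(y)-\pi_c(x).
$$
By (R2), the labels in question exceed $\pi_c(y)$ by at most $M$. The angles
$\angle_c$ are additive and $G$-invariant, and
$\angle_c(x,ry)=\angle_c(x,y)+\theta(r)$ for $r\in N_c$. Call
$c\in C\setminus\{x,y\}$ a {\em gate} of the pair $(x,y)$ if it lies on every
geodesic from $x$ to $y$. The next two facts follow at once from (R2) and the
definitions.
\begin{enumerate}
\item[(G1)] If $|\angle_c(x,y)|>M$, then $c$ is a gate of $(x,y)$.
\item[(G2)] If $e$ is a gate of $(c,y)$, then $\pi_c(y)=\pi_c(e)$.
\end{enumerate}

Put $I_c=(-L_c/2,L_c/2]$. Call $c$ {\em bad} for $(x,y)$ if
$\angle_c(x,y)\notin I_c$. Bad vertices are gates. A pair without bad vertices is
{\em reduced}. The {\em complexity} of a pair is the triple
$$
\kappa(x,y)=\bigl(d(x,y),\ \text{number of gates},\ \text{number of bad vertices}\bigr).
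$$
Triples are added componentwise and ordered lexicographically. As all edges have
the same length, the complexities of the pairs $(x,\gamma y)$, $\gamma\in N$, are
well ordered. So are those of pairs of vertices.

Let $c\in C\setminus\{x,y\}$. Put $\chi=1$ if $c$ is bad for $(x,y)$ and $\chi=0$
otherwise. Then
\begin{equation}\label{sub}
\kappa(x,y)\le\kappa(x,c)+\kappa(c,y)+(0,1,\chi),
\quad\text{with equality if and only if $c$ is a gate.}
\end{equation}
Indeed, if $c$ lies on no geodesic $[x,y]$, the first components decide. If it lies
on one, then every gate $e\ne c$ of $(x,y)$ is a gate of $(x,c)$ or of $(c,y)$. This
settles the case when $c$ is not a gate. If $c$ is a gate, then conversely every
gate $e$ of one of the two smaller pairs is a gate of $(x,y)$. By (G2), the angle
at $e$ is the same for the smaller pair as for $(x,y)$, and equality follows.

If $c$ is bad for $(x,y)$, there is a unique $r\in N_c$ with
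$\angle_c(x,ry)\in I_c$. The passage from $(x,y)$ to $(x,ry)$ is the
{\em reduction} at $c$. Since $\kappa(c,ry)=\kappa(c,y)$, it follows from
\eqref{sub} that a reduction lowers the complexity.

The {\em turn} of a path at a passage through $c\in C$ is the label of the outgoing
edge minus the label of the reversed incoming edge. For a geodesic $[x,y]$, it is
within $M$ of $\angle_c(x,y)$. To {\em bend} a path is to apply an element of $N_c$
to the part that follows a passage through $c$. Bending preserves the image of
the path in $Y/N$. It changes the turn at this passage by a multiple of $L_c$ and
preserves all other turns.

\begin{Lem}\label{nf}
$(a)$ If $\gamma\in N$ and both $(x,y)$ and $(x,\gamma y)$ are reduced, then
$\gamma\in N_xN_y$.

$(b)$ If $|\angle_c(x,y)|<L_c-M$ for all $c\in C\setminus\{x,y\}$, then
$d(x,y)=d(\bar x,\bar y)$.

$(c)$ A path in $Y$ which projects to a closed geodesic polygon with at most four
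sides can be made closed by finitely many bendings.
\end{Lem}

\begin{proof}
(a) Fix $x,y$, and view reductions of the pairs $(x,\gamma y)$ as moves
$\gamma\to r\gamma$ on $N$. Call $\gamma$ {\em settled} if all maximal sequences of
reductions starting at $\gamma$ end in a single double coset
$D(\gamma)\in N_x\backslash N/N_y$.

If $s\in N_e$, $e\in C$, and both $\gamma$ and $s\gamma$ are settled, then
$D(\gamma)=D(s\gamma)$. Indeed, if $e\ne x,\gamma y$, then $\gamma$ and $s\gamma$ lead
to the same element by at most one reduction at $e$ each. Otherwise
$s\gamma\in N_x\gamma N_y$, and multiplication by $N_x$ on the left or by $N_y$ on
the right takes reductions to reductions. It therefore suffices to show that all
elements are settled, for then $D$ is constant on $N$.

Put $z=\gamma y$ and use induction on $\kappa(x,z)$. Let $r\gamma$ and $r'\gamma$ be
the reductions of $\gamma$ at distinct vertices $c$ and $c'$, with $c$ nearer to
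$x$. We must show that $D(r\gamma)=D(r'\gamma)$. By (G2), $(c,r'z)$ is a reduction of
$(c,z)$. So $\kappa(c,rr'z)=\kappa(c,r'z)<\kappa(c,z)$, and \eqref{sub} gives
$$
\kappa(x,rr'z)\le\kappa(x,c)+\kappa(c,rr'z)+(0,1,1)<\kappa(x,z)
$$
(the first inequality is trivial if $rr'z=c$). Thus $r\gamma$, $r'\gamma$ and
$rr'\gamma$ are all settled. Since $rr'\gamma=r(r'\gamma)=(rr'r^{-1})(r\gamma)$, we
get $D(r'\gamma)=D(rr'\gamma)=D(r\gamma)$.

(b) Reductions do not increase distance, and by (a) all reduced pairs
$(x,\gamma y)$ have the same distance. This distance is therefore
$d(\bar x,\bar y)$. So it is enough to check that a reduction $(x,ry)$ at $c$
preserves both the distance and the hypothesis of (b). We have
$|\angle_c(x,ry)|\ge L_c-|\angle_c(x,y)|>M$. Hence $c$ is still a gate and the
distance is unchanged. The other gates are those of $(x,c)$ and of $(c,ry)$, with
the same angles as before.

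(c) Let the path go from $x$ to $\gamma x\ne x$. By (b), some $c$ has
$|\angle_c(x,\gamma x)|\ge L_c-M$. The path consists of at most four geodesics and
$L_c-M>4M$, so it passes through $c$ by (G1). Bend it there so as to perform the
reduction at $c$. This lowers $\kappa(x,\gamma x)$, so the process stops.
\end{proof}

Part (a) of the Proposition is the case $x=y=\gamma y\notin C$ of
Lemma \ref{nf}(a). For part (b), use Lemma \ref{nf}(c) to lift a geodesic
quadrilateral with consecutive vertices $\bar x,\bar z,\bar y,\bar w$. The sides keep
their lengths and the diagonals do not get shorter. So the four-point inequality
in $Y$ implies the one in $Y/N$.

It remains to prove (c). For $g\in G$ and $c\in C$ with $gc\ne c$, put
$\alpha_g(c)=\angle_c(g^{-1}c,gc)$. Note that $\alpha_g(gc)=\alpha_g(c)$. Call $c$ a
{\em hinge} of $g$ if $|\alpha_g(c)|>M$, and a {\em bad hinge} if
$\alpha_g(c)\notin I_c$. For a hinge $c$ and all $j\ge1$,
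\begin{equation}\label{hinge}
d(c,g^jc)=j\,d(c,gc),\qquad\pi_c(g^jc)=\pi_c(gc),\qquad\pi_c(g^{-j}c)=\pi_c(g^{-1}c).
\end{equation}
Indeed, if this holds for $j$, then $\angle_{gc}(c,g^{j+1}c)=\alpha_g(c)$. So $gc$
is a gate of $(c,g^{j+1}c)$ and (G2) applies; negative powers are treated in the
same way. In particular, $d(c,gc)=\|g\|$.

\begin{Lem}\label{cyc}
Every coset of $N$ contains an element without bad hinges.
\end{Lem}

\begin{proof}
Assume the contrary. Choose $f$ in the coset and a bad hinge $c$ of $f$ with
$\kappa(c,fc)$ minimal. Take $r\in N_c$ such that $g=rf$ has
$\alpha_g(c)=\alpha_f(c)+\theta(r)\in I_c$. Then $\kappa(c,gc)=\kappa(c,fc)$. Let $e$
be a bad hinge of $g$. We get a contradiction by showing that
$\kappa(e,ge)<\kappa(c,gc)$.

We have $d(e,ge)=\|g\|\le d(c,gc)$, and may assume equality. Then the
$\la g\ra$-translates of any geodesic $[c,gc]$ form a geodesic line. For large $k$,
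geodesics $[g^{\pm k}c,g^{\pm k}e]$ avoid $e$. So \eqref{hinge} gives
$|\angle_e(g^{-k}c,g^kc)|\ge L_e/2-2M>M$, and $e$ lies on all these lines. It is not
in the $\la g\ra$-orbit of $c$, because $\alpha_g(c)\in I_c$. Replacing $e$ by a
translate, we may assume that it is a gate of $(c,gc)$. By \eqref{sub}, applied at
$e$ and at $gc$,
\begin{align*}
\kappa(c,gc)&=\kappa(c,e)+\kappa(e,gc)+(0,1,\chi),\\
\kappa(e,ge)&\le\kappa(e,gc)+\kappa(c,e)+(0,1,\chi').
\end{align*}
If $gc$ is not a gate of $(e,ge)$, then $\chi'=0$ and the inequality is strict. If
it is a gate, then (G2) gives $\angle_e(c,gc)=\alpha_g(e)$ and
$\angle_{gc}(e,ge)=\alpha_g(c)$, so $\chi=1$ and $\chi'=0$.
\end{proof}

Let $g$ be a preimage of $\bar g$ without bad hinges. We show that it satisfies
(c). Since $\|\bar g\|\le\|g\|$, we may assume that $g$ is loxodromic. Fix $x\in Y$,
put $x_j=g^jx$, and let $k$ be large. Let $[y,z]$ be obtained from a geodesic
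$[x_{-k},x_k]$ by removing a segment of length $3d(x,gx)$ at each end. Write
$\beta(c)=\angle_c(x_{-k},x_k)$.

\begin{Lem}\label{per}
Let $c\in C$ be an interior point of $[y,z]$ with $|\beta(c)|>3M$. Then
$g^{-3}c,\dots,g^3c$ are gates of $(x_{-k},x_k)$, they occur in this order at
intervals of length $\|g\|$, and $\beta(g^jc)=\alpha_g(c)\in I_c$ for $|j|\le2$.
\end{Lem}

\begin{proof}
For $|j|\le3$, geodesics $[x_{\pm k},x_{\pm k-j}]$ avoid $c$. So
$\beta(g^jc)=\angle_c(x_{-k-j},x_{k-j})$ is within $2M$ of $\beta(c)$, and $g^jc$ is
a gate. The gates $g^{-1}c$ and $gc$ are distinct and equally far from $c$, so they
lie on opposite sides of $c$. By (G2), $\alpha_g(c)=\pm\beta(c)$, and $c$ is a hinge.
By \eqref{hinge}, the seven gates occur at intervals $\|g\|$, either in the stated
order or in the reverse one.

In the second case, (G2) and \eqref{hinge} show that $c$ is a gate of both
$(x_{-k},g^{-2k}c)$ and $(x_k,g^{2k}c)$. The first fact gives
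$d(x_k,c)=d(x_{-k},g^{-2k}c)>d(x_{-k},c)$, and the second gives the opposite
inequality. So the order is as stated. The last claim follows from (G2) and the
choice of $g$.
\end{proof}

We record two consequences.
\begin{enumerate}
\item[(P1)] If $|\angle_c(y,z)|>5M$, then Lemma \ref{per} applies to $c$ and
$|\angle_c(y,z)-\alpha_g(c)|\le2M$. Hence $|\angle_c(y,z)|\le L_c/2+2M$ for all
$c\in C\setminus\{y,z\}$.
\item[(P2)] If $a,b\in[y,z]$ are gates of $(x_{-k},x_k)$, in this order, then the
pair $(a,b)$ is reduced.
\end{enumerate}
In (P1), the vertex $c$ is interior to $[y,z]$ by (G1). So it is not on the two
removed segments, and $|\angle_c(y,z)-\beta(c)|\le2M$. In (P2), a bad vertex $e$ of
$(a,b)$ would have $\beta(e)=\angle_e(a,b)\notin I_e$ by (G2), contrary to
Lemma \ref{per}.

By (P1) and Lemma \ref{nf}(b), $[y,z]$ projects to a geodesic of $Y/N$. Letting
$k\to\infty$, we obtain $\|\bar g\|=\|g\|$, $\bar y\to\bar g^-$ and $\bar z\to\bar g^+$.

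Now let $\Omega(\bar g,\bar u)>\omega\ge4\|g\|$, and fix $k$ so large that
$O(\bar y,\bar z;\bar u)>\omega$. Consider the pairs $(u,\gamma)$, where $u$ is a
preimage of $\bar u$ and $\gamma\in N$, such that
$$
d(y,uy)=d(\bar y,\bar u\bar y),\qquad d(uz,\gamma z)=d(\bar u\bar z,\bar z).
$$
Choose one with $\kappa(z,\gamma z)$ minimal. It suffices to prove that
$\gamma z=z$, for then \eqref{mono} gives
$$
O(x_{-k},x_k;u)\ge O(y,z;u)=O(\bar y,\bar z;\bar u)>\omega .
$$

Suppose $\gamma z\ne z$. By Lemma \ref{nf}(b), some $c$ has
$|\angle_c(z,\gamma z)|\ge L_c-M$. Let $r\in N_c$ perform the reduction at $c$. If
$c$ lay on a geodesic $[y,uy]$, the pair $(ru,r\gamma)$ would contradict
minimality. If $c$ lay on a geodesic $[uz,\gamma z]$, so would $(u,r\gamma)$.
Adding up the angles at $c$ along $z,y,uy,uz,\gamma z$, we therefore get
$$
|\angle_c(uy,uz)-\angle_c(y,z)|\ge L_c-3M .
$$
Put $h=ugu^{-1}$. Lemma \ref{per}, (P1) and (P2) hold equally for $h$ and $u[y,z]$.
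By (P1), both angles above are at most $L_c/2+2M$ in absolute value, and so both
are at least $L_c/2-5M>5M$ in absolute value. Thus Lemma \ref{per} applies to $c$
for both $g$ and $h$, and
\begin{equation}\label{diff}
|\alpha_g(c)|>3M,\qquad|\alpha_h(c)-\alpha_g(c)|\ge L_c-7M>0 .
\end{equation}

The point $\bar c$ lies on the images of both $[y,z]$ and $u[y,z]$, which are
geodesics. Hence
$$
(\bar y\cdot\bar u\bar y)_{\bar c}+(\bar z\cdot\bar u\bar z)_{\bar c}
=O(\bar y,\bar z;\bar u)>4\|g\| .
$$
Assume that the second summand exceeds $2\|g\|$. The other case is the same, with
$y$, $g^{-2}$, $h^{-2}$ in place of $z$, $g^2$, $h^2$ and with $c$ as the second
member of the reduced pairs below. Then $g^2c$ is interior to the part $[c,z]$ of
$[y,z]$, and $h^2c$ is interior to the part $[c,uz]$ of $u[y,z]$.

By Lemma \ref{nf}(c), the path
$[c,z]\cup[z,\gamma^{-1}uz]\cup\gamma^{-1}[uz,c]$ can be bent into a geodesic
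triangle. Let $e$ be the point of its first side at distance $2\|g\|$ from $c$.
Before bending, the turn at this point was within $M$ of
$\beta(g^2c)=\alpha_g(c)$, and $3M<|\alpha_g(c)|\le L_c/2$. So after bending the turn
still exceeds $2M$ in absolute value. If the other two sides both avoided $e$,
two applications of (R2) would bound it by $2M$. The second side does avoid $e$,
since its distance from $c$ is at least
$(\bar z\cdot\bar u\bar z)_{\bar c}>2\|g\|$. Hence $e$ lies on the third side, at
distance $2\|g\|$ from $c$. This means that $\bar g^2\bar c=\bar h^2\bar c$.

By (P2), the pairs $(c,g^2c)$ and $(c,h^2c)$ are reduced. So Lemma \ref{nf}(a)
gives $h^2c=sg^2c$ for some $s\in N_c$. Both $hc$ and $sgc$ are gates of $(c,h^2c)$
at distance $\|g\|$ from $c$, so they coincide. Therefore
$$
\alpha_h(c)=\angle_{hc}(c,h^2c)=\angle_{gc}(c,g^2c)=\alpha_g(c),
$$
contrary to \eqref{diff}. This proves the Proposition, and with it Lemma A and the
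Theorem. \qed

\end{document}
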